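\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\boldsymbol{Q}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Hur}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Flat fronts and conformal types]{A genus term in the Osserman-type inequality for flat fronts in hyperbolic 3-space}
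\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53A35, 30F30, 14H51}

\begin{document}
\begin{abstract}
The hyperbolic Gauss maps of a complete flat front with $n$ regular ends satisfy $\deg G+\deg G_*\ge n$, with equality exactly when the ends are embedded. On almost every compact Riemann surface of genus $\gamma\ge2$ we improve this to $\deg G+\deg G_*\ge n\ge 2\gamma+1$, and show that $2\gamma+1$ is optimal. If the ends are also in general position, the bound becomes $6\gamma+1$. We construct fronts with embedded ends on every compact Riemann surface, and show that any $15\gamma+14$ or more points can be prescribed as the ends.
\end{abstract}
\maketitle

\section*{Introduction}

Horospheres and hyperbolic cylinders are the only complete flat surfaces immersed in the hyperbolic $3$-space $H^3$. Many more appear once singularities are admitted. Building on the representation formula of G\'alvez, Mart\'\i nez and Mil\'an \cite{GMM}, Kokubu, Umehara and Yamada \cite{KUY} developed a global theory of {\it flat fronts}, that is, of wave fronts which are locally parallel to flat immersions.

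A flat front $f\colon M\to H^3$ is {\it complete} if its first fundamental form agrees with a complete Riemannian metric outside a compact set. Then $M$, with its canonical complex structure, is of the form $\Mb\setminus\{p_1,\dots,p_n\}$ for a compact Riemann surface $\Mb$, whose genus we denote by $\gamma$. The two end points of the normal geodesics define the {\it hyperbolic Gauss maps} $G,G_*\colon M\to\C\cup\{\infty\}$, which are holomorphic. An end $p_j$ is {\it regular} if both maps extend across it. The main theorem of \cite{KUY} says that, if all ends are regular,
\begin{equation}\tag{$*$}\label{eq:KUY}
  \deg G+\deg G_*\ge n,
\end{equation}
and that equality characterizes the embeddedness of all ends. We call a complete flat front with regular ends {\it extremal} if it attains equality.

The Osserman inequality for minimal surfaces contains the genus, but \eqref{eq:KUY} does not. In this paper we find the genus term which is valid for general conformal structures, and study which conformal structures admit equality in \eqref{eq:KUY}. The words `almost every' and `full measure' refer to the Lebesgue measure class on the moduli spaces $\Mod_\gamma$ and $\Mod_{\gamma,n}$ of compact and of $n$-punctured Riemann surfaces.

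\begin{theoremA}
Let $\gamma\ge2$. For almost every $\Mb\in\Mod_\gamma$, every complete flat front $f\colon\Mb\setminus\{p_1,\dots,p_n\}\to H^3$ with regular ends satisfies
\[
   \deg G+\deg G_*\ \ge\ n\ \ge\ 2\gamma+1 .
\]
Conversely, the set of those $\Mb\in\Mod_\gamma$ which carry an extremal front with exactly $n$ ends
\begin{enumerate}
\item has non-empty interior if $n\ge2\gamma+1$;
\item contains an open set of full measure if $n\ge2\gamma+6$, or if $\gamma$ is even and $n=2\gamma+5$;
\item is all of $\Mod_\gamma$ if $n\ge3\gamma+2$.
\end{enumerate}
\end{theoremA}

By (1), the constant $2\gamma+1$ is optimal in every genus, both as a bound for $n$ and as a bound for $\deg G+\deg G_*$. The word `almost' cannot be removed when $\gamma\ge3$ (Remark~\ref{rem:hyper}). If the ends are prescribed as well, the genus term is three times as large:

\begin{theoremB}
Let $\gamma\ge1$. For almost every $M\in\Mod_{\gamma,n}$, every complete flat front $f\colon M\to H^3$ with regular ends satisfies
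\[
   \deg G+\deg G_*\ \ge\ n\ \ge\ 6\gamma+1 .
\]
In other words, almost no $M$ carries such a front if $n\le6\gamma$. Conversely, the set of those $M\in\Mod_{\gamma,n}$ which carry an extremal front
\begin{enumerate}
\item contains an open set of full measure if $n\ge6\gamma+2$, or if $\gamma$ is even and $n=6\gamma+1$;
\item is all of $\Mod_{\gamma,n}$ if $n\ge15\gamma+14$.
\end{enumerate}
\end{theoremB}

We do not know whether (2) or (3) of Theorem~A extends to all $n\ge2\gamma+1$. The remaining cases are listed in Remark~\ref{rem:open}.

Extremal fronts of genus $0$ with arbitrary ends, and one with five ends on the square torus, were given in \cite{KUY}. Kokubu, Rossman, Umehara and Yamada \cite{KRUY} extended \eqref{eq:KUY} to weakly complete p-fronts of finite type. They also proved a general existence theorem for complete flat fronts with given orders at the ends, and found explicit extremal fronts of genus $\gamma$ with $4\gamma+1$ ends. Further examples, and the value distribution of $G$ and $G_*$, are treated by Kawakami \cite{Kaw}. For complete minimal surfaces of finite total curvature in $\R^3$, with no condition of embeddedness, the conformal type was prescribed by Yang \cite{Yang} and Pirola \cite{Pir}.

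We describe a front by $G$ and a harmonic function, as Corro, Mart\'\i nez and Mil\'an \cite{CMM} do (Section~\ref{sec:prelim}). The two inequalities follow from the fact that a front is rigid, up to parallel fronts, once the positions and weights of its ends are fixed (Section~\ref{sec:ineq}). For the converse, we identify the period problem with the search for a quadrature formula on a finite-dimensional space of harmonic functions (Section~\ref{sec:quad}). Such formulas are constructed in Sections~\ref{sec:few} and~\ref{sec:examples}.

\section{Flat fronts and normalized differentials}\label{sec:prelim}

Throughout the paper, $\Mb$ has genus $\gamma\ge1$ and $M=\Mb\setminus\{p_1,\dots,p_n\}$. Besides \eqref{eq:KUY} and its equality case \cite[Theorem 3.13]{KUY}, we use two facts about flat fronts.

\begin{fact}[{\cite[Theorem 2.11]{KUY}, \cite[Section 2]{KRUY}}]\label{fact:rep}
Let $G$ and $G_*$ be non-constant meromorphic functions on $M$ which nowhere take the same value and have no common ramification point. Suppose that $dG/(G-G_*)$ has purely imaginary periods, and put $\xi=c\exp\int dG/(G-G_*)$, where $c\ne0$. Then there is a flat front on $M$ with hyperbolic Gauss maps $G,G_*$ and first fundamental form $|\omega+\bar\theta|^2$, where
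\[
  \omega=-\frac{dG}{\xi^2},\qquad \theta=\frac{\xi^2\,dG_*}{(G-G_*)^2}.
\]
Every flat front with non-constant hyperbolic Gauss maps arises in this way.
\end{fact}

\begin{fact}[{\cite[Lemmas 3.7, 3.10 and Proposition 4.2]{KUY}}]\label{fact:ends}
For a complete flat front of positive genus with regular ends, $G$ and $G_*$ are non-constant, $G(p_j)=G_*(p_j)$, and $Q=-dG\,dG_*/(G-G_*)^2$ has at most a double pole at $p_j$.
\end{fact}

We call a meromorphic $1$-form on $\Mb$ {\it normalized} if its poles are simple and all its periods, including those around the poles, are purely imaginary. It is classical that every divisor of degree $0$ with real coefficients is the residue divisor of a unique normalized form. This form depends real-analytically on the divisor and on $\Mb$. See \cite{GK,GKN} for the theory of these forms.

Let $G$ be a meromorphic function of degree $d$ on $\Mb$. The isometries of $H^3$ act on hyperbolic Gauss maps by M\"obius transformations, so we may assume that the poles of $G$ are simple and different from the $p_j$. Let $\eta^p$ be the normalized form with residue divisor $p-\frac1dG^*(\infty)$. For real {\it weights} $a_1,\dots,a_n$ with $\sum a_j=d$, we set
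\begin{equation}\label{eq:alpha}
   \alpha=\sum_{j=1}^n a_j\eta^{p_j},\qquad \varphi=\frac{\alpha}{dG}.
\end{equation}
The residue divisor of $\alpha$ is $\sum a_jp_j-G^*(\infty)$. The following is a version of the representation in \cite[Section 2]{CMM} for complete fronts.

\begin{proposition}\label{prop:dict}
Consider the condition
\begin{equation}\label{eq:R}
 \text{$\varphi$ is holomorphic and $d\varphi\ne0$ at each ramification point of $G$ in $M$.}
\end{equation}
\begin{enumerate}
\item If $G$ is the hyperbolic Gauss map of a complete flat front on $M$ with regular ends, then \eqref{eq:R} holds for some weights.
\item If \eqref{eq:R} holds, $\varphi$ has a simple pole at each $p_j$, and $n>d$, then $G$ is the hyperbolic Gauss map of an extremal front on $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\alpha=dG/(G-G_*)$ and $\alpha_*=-dG_*/(G-G_*)$. Then
\[
  \alpha+\alpha_*=d\log(G-G_*),\qquad \alpha\alpha_*=Q .
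\]
If $\alpha$ had a pole of order $m\ge2$ at $p_j$, so would $\alpha_*$, contrary to Fact~\ref{fact:ends}. The poles of $\alpha$ in $M$ are the poles of $G$, and they are simple with residue $-1$. By Fact~\ref{fact:rep}, $\alpha$ is normalized, so it has the form \eqref{eq:alpha}. The function $\varphi=1/(G-G_*)$ is holomorphic on $M$. Where $G$ is finite, $(G,G_*)\mapsto(G,\varphi)$ is a change of coordinates on the space of pairs of distinct points. Hence \eqref{eq:R} says that $G$ and $G_*$ have no common ramification point.

(2) Put $G_*=G-1/\varphi$. At a pole of $G$, with $z=1/G$, we have $\varphi=z+O(z^2)$, so $G_*$ is finite there. Thus $G$ and $G_*$ have no common pole, and they agree exactly at the $p_j$, where $G-G_*$ has simple zeros. It follows that
\[
  \deg G+\deg G_*=\deg(G-G_*)=n .
\]
In particular $G_*$ is non-constant, and Fact~\ref{fact:rep} gives a flat front.

It remains to check completeness. Let $z$ be a coordinate centered at $p_j$. There $\alpha$ and $\alpha_*$ have residues $a_j$ and $1-a_j$, and
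\[
  |\omega|=O(|z|^{-2a_j})|dz|,\qquad |\theta|=O(|z|^{2a_j-2})|dz| .
\]
The first order is exact if $a_j\neq0$, and the second if $a_j\ne1$. Hence $\bigl||\omega|-|\theta|\bigr|\ge C|dz|/|z|$ near $p_j$ for some $C>0$, unless $a_j=1/2$ and $|\theta/\omega|\to1$. Since $|\theta/\omega|$ is proportional to $|c|^4$, the front is complete for all but finitely many values of $|c|$.
\end{proof}

\section{The inequality on a general Riemann surface}\label{sec:ineq}

The inequalities in the introduction come from the following count.

\begin{theorem}\label{thm:dim}
The conformal types of complete flat fronts of genus $\gamma\ge1$ with $n$ regular ends lie in a countable union of images of smooth maps into $\Mod_{\gamma,n}$ from manifolds of real dimension at most $3n-7$.
\end{theorem}

We first describe the deformations of $G$. Let $p_{n+1},\dots,p_k$ be its ramification points in $M$, and put $\lambda_i=G(p_i)$ for $1\le i\le k$. Cut out a small disc around each $p_i$, and glue it back so that $\lambda_i$ is moved and the ramification index is kept. This gives a holomorphic family of triples $(\Mb,G,(p_i))$, parametrized by $\lambda$ in a polydisc of $\C^k$, which we call a {\it standard family}. By the Riemann existence theorem, countably many standard families contain all triples. In each of them, $\alpha$ depends real-analytically on $(\lambda,a)$.

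\begin{lemma}\label{lem:rigid}
Let $\cN$ be a smooth submanifold of the space of parameters $(\lambda,a)$. Suppose that, at each point of $\cN$ and for each $i>n$, the germ of $\varphi$ at $p_i$ is holomorphic and is not a function of $G$. Then
\[
 \pi=(\lambda_1,\dots,\lambda_n,a)\colon\cN\longrightarrow
 \C^n\times\Bigl\{a\in\R^n\,;\,\sum a_j=d\Bigr\}
\]
is an immersion on a dense open set. In particular $\dim\cN\le3n-1$.
\end{lemma}

\begin{proof}
By the constant rank theorem, it suffices to show that a smooth path in $\cN$ on which $\pi$ is constant is itself constant. Along such a path put $u_t=\Re\int\alpha_t$, with a base point at which the value of $G$ is fixed. This is a single-valued function. Away from the $p_i$, the map $G$ identifies nearby surfaces locally, so the derivative $\dot u$ in $t$ is a well-defined harmonic function there. It is regular at the poles of $G$, where the singular part $\log|G|$ is independent of $t$.

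Let $m$ be the ramification index at $p_i$, and put $z=(G-\lambda_i(t))^{1/m}$. If $i\le n$, then $u_t=a_i\log|z|+\Re H_t(z)$ with $H_t$ holomorphic, and $\dot u=\Re\dot H_t$. If $i>n$, then $u_t=\Re H_t(z)$, and
\begin{equation}\label{eq:udot}
  \dot u=\Re\bigl(\dot H_t-\dot\lambda_i\varphi\bigr),\qquad
  \varphi=\frac{H_t'(z)}{mz^{m-1}} .
\end{equation}
Thus $\dot u$ is harmonic on all of $\Mb$, and hence constant. So $\dot H_t-\dot\lambda_i\varphi$ is constant in $z$.

Suppose that $\dot\lambda_i\ne0$ on an interval, for some $i>n$. Since $\varphi$ is not a function of $z^m$, there is a least exponent $\nu$ not divisible by $m$ which occurs in $H_t$ for some $t$ in that interval. For that $t$, the power $z^{\nu-m}$ occurs in $\dot\lambda_i\varphi$ but not in $\dot H_t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
In a standard family, the parameters satisfying \eqref{eq:R} form an open subset $Z$ of a real-analytic set. If $G$ is replaced by $(AG+B)/(CG+D)$ with $AD-BC=1$, and the weights are kept, then $\alpha$ and $\varphi$ are replaced by
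\[
  \alpha-d\log(CG+D)\qquad\text{and}\qquad (CG+D)^2\varphi-C(CG+D).
\]
Hence $Z$ is locally invariant under M\"obius transformations.

Since $\gamma\ge1$, the map $G$ has at least three distinct branch values. After an isometry, three of them lie in $\Q+i\Q$. By Proposition~\ref{prop:dict}, every front is therefore represented in one of countably many slices, each obtained from some $Z$ by fixing three of the $\lambda_i$ at distinct values. A slice is a countable union of real-analytic manifolds $S$. Applying M\"obius transformations near the identity to a small piece of $S$, we get a manifold of dimension $\dim S+6$ in $Z$. Lemma~\ref{lem:rigid} gives $\dim S+6\le3n-1$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems A and B]
If $\gamma\ge2$ and $n\le2\gamma$, then $3n-7<6\gamma-6=\dim_{\R}\Mod_\gamma$. If $\gamma\ge1$ and $n\le6\gamma$, then $3n-7<6\gamma-6+2n=\dim_{\R}\Mod_{\gamma,n}$. In both cases the conformal types which occur form a null set, by Theorem~\ref{thm:dim}. Together with \eqref{eq:KUY}, this proves the inequalities.
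\end{proof}

\section{Flat fronts as quadrature formulas}\label{sec:quad}

A meromorphic function $G$ of degree $d\ge2$ is a {\it simple covering} if it has
\[
   B=2\gamma+2d-2
\]
distinct branch values. We denote its ramification points by $b_1,\dots,b_B$, and use at $b_i$ a coordinate $z$ with $G=G(b_i)+z^2$.

\begin{fact}[{\cite{Ful}, \cite[Chapter XXI]{ACG}}]\label{fact:hur}
The simple coverings of genus $\gamma$ and degree $d$ form a connected smooth variety $\Hur_{\gamma,d}$, on which the branch values are local coordinates. If $d=\lfloor(\gamma+3)/2\rfloor$, the forgetful morphism $\Hur_{\gamma,d}\to\Mod_\gamma$ is dominant.
\end{fact}

A dominant morphism of irreducible varieties is a submersion on a dense Zariski open set. So the image of a non-empty open set has interior points, and the image of an open set of full measure contains an open set of full measure.

For a simple covering $G$, let $V(G)$ be the space of real harmonic functions $h$ on $\Mb\setminus\{b_1,\dots,b_B\}$ such that $h-\Re(c_i/z)$ is harmonic at $b_i$ for some $c_i\in\C$. The $c_i$ can be prescribed freely, so $\dim V(G)=2B+1$. The sum of $h$ over the fibres of $G$ is a bounded harmonic function on the punctured sphere. It is therefore a constant, which we denote by $\Tr h$.

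Let $\beta$ be a meromorphic $1$-form with purely imaginary periods which is holomorphic at the $b_i$. Suppose that its principal part at each pole $q$ is $(r_q\zeta^{-1}+w_q\zeta^{-2})\,d\zeta$, in a coordinate $\zeta$ centered at $q$. Green's formula for $h$ and $\Re\int\beta$ gives
\begin{equation}\label{eq:green}
 \sum_q\Bigl(r_qh(q)+2\Re\bigl(w_q\,h_\zeta(q)\bigr)\Bigr)
   =-\Re\sum_{i=1}^B c_i\,\frac{\beta}{dz}(b_i).
\end{equation}
Taking $\beta=\eta^p$ expresses $h(p)-\frac1d\Tr h$ in terms of the $c_i$. In particular, $V(G)$ has local bases which depend real-analytically on $G$. Taking $\beta=\alpha$, we see that $\alpha$ vanishes at all $b_i$ if and only if
\begin{equation}\label{eq:quad}
   \sum_{j=1}^n a_jh(p_j)=\Tr h\qquad\text{for all }h\in V(G).
\end{equation}

\begin{definition}
A {\it quadrature} for $G$ consists of distinct unramified points $p_1,\dots,p_n$, called {\it nodes}, and non-zero real weights $a_j$ satisfying \eqref{eq:quad}. It is {\it trivial} if $\sum a_jp_j$ is the pull-back by $G$ of a real divisor. A set of nodes, or a quadrature with these nodes, is {\it non-degenerate} if no non-zero $h\in V(G)$ satisfies $h=dh=0$ at all the nodes.
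\end{definition}

These notions are invariant under M\"obius transformations of $G$, and the choice $h=1$ gives $\sum a_j=d$. Non-triviality and non-degeneracy are open conditions. As in Terracini's lemma on secant varieties, non-degeneracy means that the left-hand side of \eqref{eq:quad} is a submersion, as a map from nodes and weights to $V(G)^*$.

\begin{proposition}\label{prop:quad}
Let $n>d$, and let $\Omega\subset\Hur_{\gamma,d}$ be the set of coverings which have a non-trivial non-degenerate quadrature with $n$ nodes. Then $\Omega$ is open, and an open subset of full measure in $\Omega$ consists of hyperbolic Gauss maps of extremal fronts with $n$ ends.
\end{proposition}

\begin{proof}
Near such a quadrature, the solutions $(G,p,a)$ of \eqref{eq:quad} form a connected real-analytic manifold $\cN$ of dimension $2B+3n-(2B+1)=3n-1$, and $\cN\to\Hur_{\gamma,d}$ is a submersion. Hence $\Omega$ is open. On $\cN$, the function $\varphi$ has simple poles at the nodes and is holomorphic at the $b_i$.

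The monodromy group of $G$ is transitive and generated by transpositions, so it is the full symmetric group. If $\varphi$ were a function of $G$ near some $b_i$, two of its branches over the sphere would agree, and hence all would. Then $\alpha$ would be a pull-back and the quadrature would be trivial. So Lemma~\ref{lem:rigid} applies, and $\pi$ is a local diffeomorphism outside a proper analytic subset of $\cN$.

We claim that $d\varphi(b_i)\neq0$ for all $i$ wherever $\pi$ is a local diffeomorphism. For a tangent vector of $\cN$, define $\dot u$ as in the proof of Lemma~\ref{lem:rigid}, and put $\beta=2\partial\dot u$. Its principal part at $p_j$ is $(\dot a_j\zeta^{-1}+a_j\dot\lambda_j\zeta^{-2})\,d\zeta$, where $\zeta=G-\lambda_j$. Suppose that $d\varphi(b_i)=0$. Since $H_t'(0)=0$ for all $t$, formula \eqref{eq:udot} shows that $\beta$ vanishes at $b_i$. Take $h\in V(G)$ which is singular exactly at $b_i$ and has $h(p_1)=0$. By \eqref{eq:green},
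\[
  \sum_{j=1}^n\Bigl(\dot a_jh(p_j)+2a_j\Re\bigl(\dot\lambda_jh_\zeta(p_j)\bigr)\Bigr)=0
\]
for all $\dot\lambda_j$ and all $\dot a_j$ with $\sum\dot a_j=0$. Thus $h=dh=0$ at all nodes, a contradiction.

By Proposition~\ref{prop:dict}, an open subset of full measure in $\cN$ gives extremal fronts. Its image is open and, by Fubini's theorem, has full measure in the image of $\cN$. Countably many images of such manifolds $\cN$ cover $\Omega$.
\end{proof}

We shall find quadratures on coverings close to a union of spheres. The idea of opening double points and solving a limit problem is taken from the work of Traizet \cite{Tra} on minimal surfaces. Limits of normalized forms are studied in general in \cite{GKN}, but the case needed here can be treated directly.

A {\it potential} with distinct nodes $x_j\in\C$ is a function
\[
  \Phi(x)=\sum_j a_j\log(x-x_j)+c\qquad
  \Bigl(a_j\in\R\setminus\{0\},\ \sum a_j=1,\ c\in\R\Bigr).
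\]
Only its real part and its derivatives will be used. Its infinitesimal variations form the real vector space
\[
 L(\Phi)=\Bigl\{\sum_j\Bigl(r_j\log(x-x_j)+\frac{w_j}{x-x_j}\Bigr)+c\ ;\
   r_j,c\in\R,\ \sum r_j=0,\ w_j\in\C\Bigr\}.
\]
We also admit the potential $\Phi=0$. It has the single node $\infty$, of weight $1$, and $L(0)=\{wx+c\,;\,w\in\C,\ c\in\R\}$.

Take $d$ spheres $S_0,\dots,S_{d-1}$ as the vertices of a connected graph with $B/2=\gamma+d-1$ edges. Each edge $e$ joins two different spheres $S_{e^+}$, $S_{e^-}$, and carries a point $y_e\in\C$ and a number $\kappa_e$ with $|\kappa_e|=1$. The $y_e$ are distinct. On each $S_i$ take a potential $\Phi_i$ whose nodes avoid the points $y_e$ of the edges at $S_i$. We call these data a {\it configuration}. Put
\[
  J_e(g)=\bigl(\Re g(y_e),\ g'(y_e),\ \Im(\kappa_e^2g''(y_e))\bigr)\in\R\times\C\times\R=\R^4,
\]
and $J(g_0,\dots,g_{d-1})=\bigl(J_e(g_{e^+}-g_{e^-})\bigr)_e\in\R^{2B}$. For small $\eps>0$, glue $S_{e^+}$ and $S_{e^-}$ crosswise along the segment with end points $y_e\pm2\eps\kappa_e$, for every $e$. The coordinate $x$ then defines a covering $G_\eps\in\Hur_{\gamma,d}$, and the nodes of the $\Phi_i$ are points of its domain.

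\begin{proposition}\label{prop:open}
Suppose that $J\colon\bigoplus_iL(\Phi_i)\to\R^{2B}$ is surjective. Then, along a sequence $\eps\to0$, the nodes form a non-degenerate set for $G_\eps$. If also $J(\Phi_0,\dots,\Phi_{d-1})=0$, these coverings have non-degenerate quadratures whose nodes and weights converge to those of the $\Phi_i$.
\end{proposition}

\begin{proof}
Let $V_0$ be the space of tuples $h=(h_i)$ of functions on the $S_i$ which are harmonic except for the singular parts $\pm s_e$ at $y_e\in S_{e^\pm}$, where
\[
 s_e=\sigma_e\log|x-y_e|+\Re\frac{A_e}{x-y_e}+\mu_e\Im\frac{\kappa_e^2}{(x-y_e)^2}
 \qquad(\sigma_e,\mu_e\in\R,\ A_e\in\C).
\]
The logarithmic coefficients must sum to zero on each sphere. This gives $d-1$ independent conditions, and there are $d$ additive constants. Hence $\dim V_0=2B+1$. The sum $\Tr h=\sum_ih_i(x)$ is constant.

We first show that $V(G_\eps)$ tends to $V_0$. Fix a small $r>0$. The part of $S_{e^+}\cup S_{e^-}$ over $|x-y_e|\le r$ becomes an annulus, the {\it neck} of $e$, on which
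\[
   x-y_e=w+w',\qquad ww'=\eps^2\kappa_e^2 .
\]
Here $w\to x-y_e$ on $S_{e^+}$ and $w'\to x-y_e$ on $S_{e^-}$. The two ramification points are given by $w=w'$. Put
\[
 \psi_1=\frac1{w-w'},\qquad
 \psi_2=\frac{w+w'}{w-w'}=1+\frac{2\eps^2\kappa_e^2}{w^2-\eps^2\kappa_e^2},
\]
and consider the four functions
\begin{equation}\label{eq:four}
 \log\frac{|w|}{\eps}+(\log\eps)\Re\psi_2,\qquad
 \Re\psi_1,\qquad \Im\psi_1,\qquad \frac{\Im\psi_2}{2\eps^2}.
\end{equation}
They are odd under $w\leftrightarrow w'$. On $S_{e^+}$ they converge, locally uniformly away from $y_e$, to a basis of the functions $s_e$. Their singular parts at the two ramification points form a basis of those allowed in $V(G_\eps)$. So each $h\in V(G_\eps)$ is, on each neck, a unique combination of \eqref{eq:four} plus a harmonic remainder.

Let $K$ be the closure of the complement of the necks, which is independent of $\eps$. Let $\|h\|$ be $\max_K|h|$ plus the absolute values of all the coefficients in these combinations. If $h_\eps\in V(G_\eps)$ and $\|h_\eps\|=1$, the remainders are uniformly bounded by the maximum principle. Hence a subsequence converges, locally uniformly on the punctured spheres, to a non-zero element of $V_0$. This limit has positive norm in $L^2(K)$. It follows that $L^2(K)$-orthonormal bases of $V(G_\eps)$ converge along a sequence to an orthonormal system in $V_0$, which is a basis because the dimensions agree. The derivatives and the traces converge as well.

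By the implicit function theorem, it now suffices to prove the two assertions for $V_0$. For $h\in V_0$, define a linear form on $\R^{2B}=(\R\times\C\times\R)^{B/2}$ by
\[
  \ell_h\bigl((X_e,Y_e,Z_e)_e\bigr)=\sum_e\bigl(\sigma_eX_e-\Re(A_eY_e)-\mu_eZ_e\bigr).
\]
Since $h_i=h_i(\infty)+\sum\pm s_e$, where $e$ runs over the edges at $S_i$, substitution gives
\begin{equation}\label{eq:pair}
   \sum_ja_jh(p_j)-\Tr h=\ell_h\bigl(J(\Phi_0,\dots,\Phi_{d-1})\bigr).
\end{equation}
Here the $p_j$ are all the nodes. Thus \eqref{eq:quad} holds on $V_0$ if $J(\Phi_0,\dots,\Phi_{d-1})=0$.

Suppose that $h=dh=0$ at all nodes. Differentiating \eqref{eq:pair} with respect to nodes, weights and constants, we find that $\ell_h\circ J$ vanishes on $L(\Phi_i)$ if $\Phi_i\neq0$. If $\Phi_i=0$, its value on $wx+c$ is $-\Re(wC)$, where $h_i=h_i(\infty)+\Re(C/x)+O(|x|^{-2})$, and this vanishes too. Since $J$ is surjective, $\ell_h=0$. So each $h_i$ is constant, and it is zero because $S_i$ contains a node.
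\end{proof}

\section{Flat fronts with few ends}\label{sec:few}

In this section $\gamma\ge2$. We prove the following two results.

\begin{theorem}\label{thm:open}
Let $d\ge2$ and $3n\ge4(\gamma+d)-3$. Then a non-empty open subset of $\Hur_{\gamma,d}$ consists of hyperbolic Gauss maps of extremal fronts with $n$ ends.
\end{theorem}

\begin{theorem}\label{thm:dense}
Let $d=\lfloor(\gamma+3)/2\rfloor$. Let $n\ge2\gamma+5$ if $\gamma$ is even, and $n\ge2\gamma+6$ if $\gamma$ is odd. Then an open subset of full measure in $\Hur_{\gamma,d}$ consists of hyperbolic Gauss maps of extremal fronts with $n$ ends.
\end{theorem}

For $d=\lfloor(\gamma+3)/2\rfloor$ we have $4(\gamma+d)-3\le3(2\gamma+1)$. So these theorems and Fact~\ref{fact:hur} give (1) and (2) of Theorem~A.

Both proofs use a lemma on a single potential $\Phi$ with $N$ nodes in $\C$. We call $y$ a {\it saddle} of $\Phi$ if $\Re\Phi(y)=0$, $\Phi'(y)=0$ and $\Phi''(y)\ne0$. At a saddle $y_e$ we choose $\kappa_e$ so that $\kappa_e^2\Phi''(y_e)$ is real. Then $J_e(\Phi)=0$, and the last entry of $J_e(g)$ is a non-zero multiple of $\Im(g''/\Phi'')(y_e)$. Put
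\[
  L^0(\Phi)=L(\Phi),\qquad L^2(\Phi)=L(\Phi)\oplus\C x,
\]
so that $\dim L^\delta(\Phi)=3N+\delta$.

\begin{lemma}\label{lem:saddle}
Let $\delta\in\{0,2\}$, $1\le E\le N-1$ and $4E\le3N+\delta$. Then there is a potential $\Phi$ with $N$ nodes and distinct saddles $y_1,\dots,y_E$ such that
\[
   J=(J_1,\dots,J_E)\colon L^\delta(\Phi)\longrightarrow\R^{4E}
\]
is surjective. Its weights can be chosen arbitrarily in a non-empty open subset of $\{\sum a_j=1\}$.
\end{lemma}

\begin{proof}
Simple critical points persist under perturbation. As functions of the nodes, the values of $\Re\Phi$ at these points have the differentials
\begin{equation}\label{eq:cauchy}
   -\Re\sum_j\frac{a_j\,dx_j}{y_e-x_j}\qquad(e=1,\dots,E),
\end{equation}
which are independent by Cauchy's determinant formula. So after a small change of the weights, the saddles can be restored by moving the nodes. Thus the last assertion follows from the first, which we prove by induction on $E$.

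For $E=1$, take real nodes and positive weights. The critical points are simple, and the constant $c$ makes one of them a saddle. The functions $w_1/(x-x_1)+w_2/(x-x_2)+c$ already give all values of $J_1$.

Let $E\ge2$. Take a potential $\Phi$ as in the lemma for $(N-1,E-1)$, with weights linearly independent over $\Q$. Since $4(E-1)<3(N-1)+\delta$, the kernel of its map $J$ contains some $g\ne0$. Let $\Gamma$ be an arc of $\{\Re\Phi=0\}$ on which $\Phi'\ne0$. We claim that $g'/\Phi'$ is not everywhere real on $\Gamma$.

If $g'/\Phi'$ is constant, it is zero, because the finite residues of $g'$ and $\Phi'$ sum to $0$ and $1$. Then $\Re g(y_1)=0$ gives $g=0$. If it is non-constant and real on $\Gamma$, a subarc of $\Gamma$ satisfies $P(x,\bar x)=0$ for an irreducible polynomial $P$. On the compact Riemann surface of $P(x,\tilde x)=0$, consider the functions $R_j=(x-x_j)(\tilde x-\bar x_j)$. The form $\sum a_j\,dR_j/R_j$ vanishes along the arc, and hence identically. Its residues are $\sum a_j\ord R_j$, so by the choice of the weights each $R_j$ is constant. Then the arc lies on two circles with different centers $x_1$ and $x_2$, which is impossible. This proves the claim.

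We can therefore choose $y\in\Gamma$ such that
\begin{equation}\label{eq:extra}
  L^\delta(\Phi)\ni g\longmapsto\bigl(J(g),\ \Im(g'/\Phi')(y)\bigr)\in\R^{4(E-1)+1}
\end{equation}
is surjective. We add a node $x_0$ near $y$ with a small weight $t>0$:
\[
   \Psi=\Phi_{t,x_0}+t\log(x-x_0).
\]
Here $\Phi_{t,x_0}$ has the weights $(1-t)a_j$, and its nodes are adjusted by means of \eqref{eq:cauchy} so that $\Psi$ has saddles near $y_1,\dots,y_{E-1}$. It depends smoothly on $(t,x_0)$ near $(0,y)$, and $\Phi_{0,x_0}=\Phi$. The equation $(x-x_0)\Phi_{t,x_0}'(x)+t=0$ gives a further critical point $y_E=x_0+\rho$, with
\[
  \rho=-\frac{t}{\Phi'(x_0)}+O(t^2),\qquad
  \Psi''(y_E)=-\frac{t}{\rho^2}\bigl(1+O(t)\bigr).
\]
As $t\to0$, the value $\Re\Psi(y_E)$ tends uniformly to $\Re\Phi(x_0)$, which changes sign across $\Gamma$. So we can choose $x_0=x_0(t)\to y$ such that $y_E$ is a saddle.

It remains to prove surjectivity for $\Psi$. Let $g\in L^\delta(\Phi)$, $v\in\C$ and $\sigma\in\R$. Let $g_t$ have the same coefficients as $g$, but the adjusted nodes. With $s=\sigma/\log|\rho|$, put
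\[
  \tilde g=g_t+\frac{s\rho+v\rho^2}{x-x_0}+s\log\frac{x-x_0}{x-x_1}\in L^\delta(\Psi).
\]
At the old saddles, $J_e(\tilde g)\to J_e(g)$. At $y_E$ we have $\tilde g''=s\rho^{-2}+2v\rho^{-1}+O(1)$. Since $s/t$ is real and $s\to0$, it follows that
\[
 \Bigl(\Re\tilde g,\ \tilde g',\ \Im\frac{\tilde g''}{\Psi''}\Bigr)(y_E)
 \longrightarrow
 \Bigl(\Re g(y)+\sigma,\ g'(y)-v,\ 2\Im\frac{v}{\Phi'(y)}\Bigr).
\]
The limit is a linear map from the triples $(g,v,\sigma)$ to $\R^{4E}$, which is surjective because \eqref{eq:extra} is. Hence $\Psi$ has the required property for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Put $N=n-d+1$ and $E=\gamma+1$. Since $\gamma+d\ge4$, the hypothesis gives $n>\gamma+d$, that is, $E\le N-1$. It also gives
\[
   3N+2-4E\ge d-2\ge0 .
\]
Take $\Phi$ from Lemma~\ref{lem:saddle} with $\delta=2$. As $N\ge3$, we may choose its weights so that
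\begin{equation}\label{eq:weights}
   a_j\ne\frac12,\,1\qquad\text{and}\qquad \sum_j\frac{a_j(a_j-1)}{2a_j-1}\ne0 .
\end{equation}
Put $\Phi_0=0$ and $\Phi_1=\Phi$, and join $S_1$ to $S_0$ by $E$ edges at the saddles. Let $W\subset L^2(\Phi)$ be the kernel of $(J_1,\dots,J_E)$, so that $\dim W\ge d-2$. We write its elements as $g+wx$ with $g\in L(\Phi)$. They correspond to the variations $g$ of $\Phi_1$ and $-wx$ of $\Phi_0$.

Put $q=\Phi''+(\Phi')^2$, which is not identically zero. For each $y$ at which $\Phi'q$ is finite and non-zero, define
\[
   \ell_y(g+wx)=\Im\frac{g''+2\Phi'g'}{q}(y).
\]
Suppose that an element of $W$ is annihilated by all $\ell_y$. Then $g''+2\Phi'g'=\tau q$ for a constant $\tau$. Let $r_j$ and $w_j$ be the coefficients of $g$. The terms of order $-3$ at $x_j$ give $(1-a_j)w_j=0$. Those of order $-2$ then give $(2a_j-1)r_j=\tau a_j(a_j-1)$. By \eqref{eq:weights} and $\sum r_j=0$, we get $\tau=0$, and $g$ is constant. Now $J_1(g+wx)=0$ shows that the element is zero. Hence there are distinct points $y^2,\dots,y^{d-1}$ such that the $\ell_{y^i}$ are independent on $W$.

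For $2\le i\le d-1$, join $S_1$ to $S_i$ by one edge at $y^i$, and put
\[
  \Phi_i=\log(x-z_i)+c_i,\qquad z_i=y^i-\frac{1}{\Phi'(y^i)} .
\]
At $y^i$ we have $(\Phi-\Phi_i)'=0$ and $(\Phi-\Phi_i)''=q$. So we can choose the $c_i$, and the numbers $\kappa$ of the new edges, such that $J(\Phi_0,\dots,\Phi_{d-1})=0$.

For $g_i\in L(\Phi_i)$, the values $\Re g_i(y^i)$ and $g_i'(y^i)$ are arbitrary, and $g_i''=-2\Phi'g_i'$ at $y^i$. Thus the first two entries of $J$ on the new edge can be prescribed by the choice of $g_i$. When they vanish, the third is a non-zero multiple of $\ell_{y^i}$. Consequently $J$ is surjective for the whole configuration.

Proposition~\ref{prop:open} gives non-degenerate quadratures with $1+N+(d-2)=n$ nodes. They are non-trivial for small $\eps$, because only one node lies over a neighborhood of $\infty$. Proposition~\ref{prop:quad} completes the proof.
\end{proof}

\begin{remark}\label{rem:hyper}
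For $d=2$, Theorem~\ref{thm:open} gives hyperelliptic extremal fronts with $\lceil(4\gamma+5)/3\rceil$ ends. This is less than $2\gamma+1$ when $\gamma\ge3$.
\end{remark}

To reach almost every covering, we start from trivial quadratures, which every covering has.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $\Phi$ from Lemma~\ref{lem:saddle} with $(\delta,N,E)=(0,4,3)$, and put $\Phi_i=\Phi$ for all $i$. Join each $S_i$ with $i\ge1$ to $S_0$ by three edges, omitting one edge in all if $\gamma$ is odd. This gives $\gamma+d-1$ edges. For their data, use slightly perturbed copies of the three pairs $(y_e,\kappa_e)$ of the lemma, so that all the points are distinct. Then $J$ is surjective, already on $\bigoplus_{i\ge1}L(\Phi_i)$. By Proposition~\ref{prop:open}, some $G\in\Hur_{\gamma,d}$ has four fibres whose union is non-degenerate.

The coverings together with four distinct regular values form a connected manifold, on which degeneracy is a real-analytic condition. Hence every $G$ in an open set of full measure has four fibres with non-degenerate union. With all weights equal to $1/4$, they form a non-degenerate quadrature with $4d$ nodes. Here $4d=2\gamma+4$ if $\gamma$ is even, and $4d=2\gamma+6$ if $\gamma$ is odd.

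If $n>4d$, add $n-4d$ nodes in further, distinct regular fibres, with small non-zero weights. By non-degeneracy, \eqref{eq:quad} can be restored by a small change of the first $4d$ nodes and weights. The result is non-trivial, since each added node is alone in its fibre.

If $n=4d$, then $\gamma$ is odd and $B=3\gamma+1$. The nearby quadratures for $G$ form a manifold of dimension $12d-(2B+1)=15$. The trivial ones among them depend on $11$ parameters, so some are non-trivial. In both cases Proposition~\ref{prop:quad} applies.
\end{proof}

\section{Examples of prescribed conformal type}\label{sec:examples}

We first prescribe $\Mb$ and one hyperbolic Gauss map, with no assumption of genericity.

\begin{theorem}\label{thm:every}
Every meromorphic function $G$ of degree $d\ge2$ on $\Mb$ is the hyperbolic Gauss map of an extremal front with $n$ ends, for each $n\ge2\gamma+2d-1$.
\end{theorem}

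Every $\Mb$ has a non-constant meromorphic function of degree at most $(\gamma+3)/2$ \cite[Chapter V]{ACGH}. So this gives (3) of Theorem~A.

\begin{proof}
Put $B=2\gamma+2d-2$. Let $b$ be a ramification point and $z$ a coordinate centered there. For $p$ near $b$, the form $\eta^p-dz/(z-z(p))$ is holomorphic near $b$ and depends smoothly on $p$. In particular, the value of $\eta^p$ at $b$ is a real-analytic function of $p$ which is not identically zero. So for a general point $p_1$, the form $\eta^{p_1}$ vanishes at no ramification point. Adding points with small weights, we get a form $\alpha_0$ as in \eqref{eq:alpha} with the same property, which has $n-B\ge1$ unramified points $p_j$ with non-zero weights.

Let $b$ have ramification index $m+2$. We shall add $m$ poles near $b$ so that the form vanishes at $b$ to order exactly $m$. Nothing is needed if $m=0$. Otherwise choose $z$ with $\alpha_0=dz$, and add to $\alpha_0$ the form
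\[
   \eps\sum_{k=1}^m r_k(\eta^{q_k}-\eta^{p_1})\qquad
   \bigl(z(q_k)=\eps\zeta_k,\ r_k\in\R\bigr).
\]
We do this at all ramification points at once, and call the result $\alpha$. In the variable $\zeta=z/\eps$,
\[
  \frac{\alpha}{dz}=1+\sum_{k=1}^m\frac{r_k}{\zeta-\zeta_k}+O(\eps),
\]
where the error is holomorphic in $\zeta$ and smooth in all parameters up to $\eps=0$. For $\eps=0$, take $\zeta_k=k$, and choose the $r_k$ so that this function is $\zeta^m/\prod_k(\zeta-k)$. They are real and non-zero.

For $\eps=0$, the first $m$ Taylor coefficients at $\zeta=0$ are, up to constants, $-\sum_kr_k\zeta_k^{-l}$ with $1\le l\le m$. At the chosen point, their derivatives in the $r_k$ form the real matrix $(-k^{-l})$. Their derivatives in the $\Im\zeta_k$ form the imaginary matrix $(il\,r_kk^{-l-1})$. Both are invertible, by Vandermonde's formula. By the implicit function theorem, for small $\eps>0$ we can keep these coefficients zero at all ramification points, while the next ones stay non-zero.

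Now $\varphi$ has a simple pole at each ramification point, at each $q_k$, and at the $n-B$ points $p_j$. Since $\sum_b(m+1)=B$, there are $n$ such points. We take them as the ends, with weight $0$ at the ramification points. Condition \eqref{eq:R} is vacuous, and Proposition~\ref{prop:dict} applies.
\end{proof}

Next we prescribe the ends as well. Suppose that $G=G(b_i)+z^2$ near $b_i$, and write a form which is holomorphic there as
\[
  \eta=(\eta_{i,0}+\eta_{i,1}z+\eta_{i,2}z^2+\cdots)\,dz .
\]
If $\alpha_{i,0}\ne0$, then $\varphi$ has a simple pole at $b_i$. Condition \eqref{eq:R} at $b_i$ reads
\begin{equation}\label{eq:coef}
   \alpha_{i,0}=0,\qquad\alpha_{i,2}\neq0 .
\end{equation}
We shall use the following standard property of the Wronskian.

\begin{lemma}\label{lem:wronski}
Up to M\"obius transformations, only finitely many non-constant meromorphic functions on $\Mb$ have a given ramification divisor $R$.
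\end{lemma}

\begin{proof}
The line bundle $A=G^*\mathcal O(1)$ satisfies $K_{\Mb}\otimes A^2=\mathcal O(R)$, so there are finitely many choices for it. For fixed $A$, the Wronskian map on the Grassmannian of pencils in $H^0(A)$ is the Pl\"ucker embedding followed by a linear projection. The center of the projection misses the Grassmannian, so the map is finite.
\end{proof}

\begin{proof}[Proof of Theorem B\,{\rm(1)}]
Let $k=0$ if $\gamma$ is even and $k=1$ if $\gamma$ is odd. Take $G\in\Hur_{\gamma,d}$ with $d=\lfloor(\gamma+3)/2\rfloor$. Then $B=3\gamma+k$ and $n-k\ge6\gamma+1$. The real-analytic functions
\[
  1,\qquad\Re\eta^p_{i,0},\qquad\Im\eta^p_{i,0},\qquad\Re\eta^p_{i,2}
  \qquad(1\le i\le B)
\]
of $p$ are linearly independent. Indeed, $\eta^p_{i,l}$ behaves like $-z(p)^{-l-1}$ as $p\to b_i$, and is bounded near the other ramification points. So for $(p_{k+1},\dots,p_n)$ outside a proper analytic set, all square minors of the matrix of their values at these points are non-zero. If $k=1$, we put $p_1=b_1$ and $a_1=0$.

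Using the first $6\gamma+1$ of the points $p_{k+1},\dots,p_n$, solve the $6\gamma+1$ real linear equations
\[
   \sum a_j=d,\qquad \alpha_{i,0}=0\quad(k<i\le B).
\]
The weights so obtained, the numbers $\Re\alpha_{i,2}$, and the number $\Re\alpha_{1,0}$ if $k=1$, are all non-zero, since otherwise a minor would vanish. This persists when the remaining points are given small non-zero weights and the equations are solved again. By \eqref{eq:coef} and Proposition~\ref{prop:dict}, we obtain an extremal front with ends $p_1,\dots,p_n$.

This works on an open set of full measure in the variety of all $(G,p_1,\dots,p_n)$, where $p_1$ is a ramification point if $k=1$. It remains to see that this variety dominates $\Mod_{\gamma,n}$. For $k=0$ this follows from Fact~\ref{fact:hur}, and for $\gamma=1$ it follows by translation. For odd $\gamma\ge3$, the general fibre of $\Hur_{\gamma,d}\to\Mod_\gamma$ has complex dimension $B-(3\gamma-3)=4$. So a general $\Mb$ has infinitely many simple coverings of degree $d$ up to M\"obius transformations. By Lemma~\ref{lem:wronski}, their ramification points form an infinite set, which proves the dominance.
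\end{proof}

For arbitrary ends, we move $G$ instead of the $p_j$. Fix $\Mb$ and $P=\{p_1,\dots,p_n\}$, and put
\[
   d=2\gamma+3,\qquad B=6\gamma+4 .
\]
Let $Y$ be the space of all $(G;b_1,\dots,b_B)$ such that $G$ has degree $d$, the $b_i$ are distinct and are its ramification points, its poles are simple, and $P$ contains no pole and no $b_i$. We need two lemmas.

\begin{lemma}\label{lem:uniform}
The space $Y$ is a connected complex manifold. At a general point of $Y$, any $3\gamma+4$ of the differentials $db_i$ are linearly independent.
\end{lemma}

\begin{proof}
Since $d\ge2\gamma-1$, the functions of degree $d$ form a Zariski open set in a projective bundle over $\operatorname{Pic}^d(\Mb)$. This is a connected manifold of dimension $2d+1-\gamma=3\gamma+7$, and $Y$ is a covering of a Zariski open subset of it.

Let $D$ be a sum of $d$ distinct points outside $P$. As $d-4=2\gamma-1$, the functions in $H^0(\mathcal O(D))$ have arbitrary $1$-jets at any two points outside $D$, and can have a pole at any point of $D$. Hence the linear system
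\[
  \{dG\,;\,G\in H^0(\mathcal O(D))\}\subset H^0\bigl(K_{\Mb}(2D)\bigr)
\]
has no base point and maps $\Mb$ birationally onto its image. Its general member has $B$ simple zeros outside $D\cup P$. By the uniform position theorem \cite[Chapter III, \S1]{ACGH}, the monodromy of these zeros is the full symmetric group. Therefore $Y$ is non-empty and connected.

By Lemma~\ref{lem:wronski}, the map $(b_1,\dots,b_B)$ has generic rank $\dim Y-3=3\gamma+4$. So some $3\gamma+4$ of the $db_i$ are independent at a general point. The symmetric group acts on the connected manifold $Y$ by permuting the $b_i$, so the same is true for every choice.
\end{proof}

The next argument is modeled on Castelnuovo's bound for the genus of a space curve \cite[Chapter III, \S2]{ACGH} and its analogue for the rank of a web.

\begin{lemma}\label{lem:cast}
Let $U$ be a real vector space of normalized forms with poles in $P$, with $\dim U\ge15\gamma+12$. Consider the map $U\to\C^{B+2}$ given by the values at $b_1,\dots,b_B$ and the first two derivatives at $b_1$. It is surjective at all points of a dense open subset of $Y$.
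\end{lemma}

\begin{proof}
Otherwise, by analyticity, it is nowhere surjective. On a small open subset of $Y$ where its rank is constant, we use fixed charts of $\Mb$ around the $b_i$, and identify forms with functions. There we have a non-trivial relation
\begin{equation}\label{eq:relation}
  \sum_{i\in I}\sum_{k=0}^{o_i}
  \Bigl(c_{ik}\,\eta^{(k)}(b_i)+\bar c_{ik}\,m_{ik}(\eta)\Bigr)=0
  \qquad(\eta\in U),
\end{equation}
where $m_{ik}(\eta)=\overline{\eta^{(k)}(b_i)}$, the $c_{ik}$ are smooth functions, and $\sum_{i\in I}(o_i+1)\le B+2$. After shrinking the open set, we may assume that $I\ne\emptyset$ and that the $c_{io_i}$ vanish nowhere.

Since $U\cap iU=0$, the space $W=U+iU$ of meromorphic forms has complex dimension $\dim U$. Extend the $m_{ik}$ complex-linearly to $W$. Then \eqref{eq:relation} holds on $W$, and each $m_{ik}(\eta)$ is an antiholomorphic function on the open set.

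Fix a point of this set which is general in the sense of Lemma~\ref{lem:uniform}. For $l\ge1$, let $W_l$ consist of those $\eta\in W$ for which, at this point, all $m_{ik}(\eta)$ in \eqref{eq:relation} vanish and $\ord_{b_i}\eta\ge o_i+l$ for all $i\in I$. The equations of $W_1$ satisfy the relation \eqref{eq:relation}, so
\[
   \dim W/W_1\le2(B+2)-1=12\gamma+11 .
\]
For $\eta\in W_l$, apply to \eqref{eq:relation} derivatives of type $(1,0)$ in $l$ directions $t_1,\dots,t_l$. At the fixed point only the top terms survive:
\begin{equation}\label{eq:top}
  \sum_{i\in I}c_{io_i}\,db_i(t_1)\cdots db_i(t_l)\,\eta^{(o_i+l)}(b_i)=0 .
\end{equation}
For $l=1$, these are at least $\min(|I|,3\gamma+4)$ independent conditions on the $|I|$ numbers $\eta^{(o_i+1)}(b_i)$. Hence $\dim W_1/W_2\le B-(3\gamma+4)=3\gamma$.

Let $l\ge2$ and $i\in I$. Split the other indices into two sets of at most $3\gamma+3$ elements. By Lemma~\ref{lem:uniform}, there are directions $t,t'$ with $db_i(t)=db_i(t')=1$ and $db_j(t)\,db_j(t')=0$ for all $j\ne i$. Taking $t_1=t$ and $t_2=\dots=t_l=t'$ in \eqref{eq:top}, we get $\eta^{(o_i+l)}(b_i)=0$. Thus $W_2=W_3=\cdots$, and this space is zero. Altogether $\dim U\le15\gamma+11$, a contradiction.
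\end{proof}

\begin{proof}[Proof of Theorem B\,{\rm(2)}]
The space $U_j$ of normalized forms with poles in $P\setminus\{p_j\}$ has dimension $n-2\ge15\gamma+12$. Choose a point of $Y$ at which the conclusion of Lemma~\ref{lem:cast} holds for every $U_j$, and with every $b_i$ in place of $b_1$. Let $\mathcal A$ be the affine space of weights such that $\sum a_j=d$ and $\alpha_{i,0}=0$ for all $i$.

By adding an element of $U_j$ to $\alpha$, any weights with sum $d$ can be moved into $\mathcal A$ without changing $a_j$. At the same time, any one of the $\alpha_{i,2}$ can be prescribed. So $\mathcal A$ is non-empty, and none of the affine functions $a_j$ and $\alpha_{i,2}$ vanishes identically on it. At a general point of $\mathcal A$, the function $\varphi$ has a simple pole at every $p_j$, and \eqref{eq:coef} holds for all $i$. Since $n>d$, Proposition~\ref{prop:dict} gives an extremal front on $\Mb\setminus P$.
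\end{proof}

\begin{remark}\label{rem:open}
By Theorem~A, for $\gamma\ge2$ the compact Riemann surfaces which carry an extremal front with $n$ ends form a null set if and only if $n\le2\gamma$. Three questions remain. First, for $2\gamma+1\le n\le2\gamma+4$, and for $n=2\gamma+5$ when $\gamma$ is odd, we have not shown that this set has full measure, except when (3) of Theorem~A applies. Second, Theorem~B decides whether almost every $M\in\Mod_{\gamma,n}$ carries an extremal front in all cases but one, namely $\gamma$ odd and $n=6\gamma+1$. Third, we do not claim that the numbers $3\gamma+2$ and $15\gamma+14$, which are valid for all conformal types, are optimal.
\end{remark}

\end{document}
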